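\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{{\mathbb R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\dr}{{\mathfrak D}}
\newcommand{\fa}{{\mathsf a}}
\newcommand{\fb}{{\mathsf b}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
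\newcommand{\RA}{\Rightarrow}
\newcommand{\bL}{\bar\Lambda}

\begin{document}

\title[Critical Community Size of Non-Markovian Epidemic Models]{\Large The Critical Community Size of Non-Markovian Epidemic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the population size needed to sustain an endemic disease depends on the distributions of the latent and infectious periods. We consider stochastic SEIRS and SIRS models in which these periods have a general joint distribution and immunity is lost at a small rate $\ep$. If the infectious period has tail index $\alpha$, the critical community size is $\ep^{-\chi+o(1)}$, where $\chi=2-1/\alpha$ for $1<\alpha\le2$, $\chi=(\alpha+1)/2$ for $2\le\alpha\le3$, and $\chi=2$ for $\alpha>3$. The order $\ep^{-2}$ suggested by Markovian models is therefore wrong when $\alpha<3$. For $\alpha>3$ we also obtain the limit law of the extinction time in the critical window, and the exact dependence of the critical size on the distributions, which enter through three moments. In particular, making the durations less variable can either help or hinder persistence, and we give the criterion that decides between the two.
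\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Epidemic models with generally distributed durations now have a well developed limit theory. Pang and Pardoux \cite{PP} proved the functional law of large numbers (FLLN) and central limit theorem for the SIS, SIR, SEIR and SIRS models, and identified their endemic equilibria; see \cite{FPP,FPPZ} for later developments. These theorems concern bounded time intervals, on which an endemic disease in a large population does not die out. They do not say how the distributions affect \emph{persistence}. Bartlett \cite{Bartlett} observed that measles persists in cities above a certain size, the critical community size, and repeatedly fades out in smaller ones. How this size depends on the distributions of the latent and infectious periods has been debated since the 1990s.

In this paper we answer that question for the SEIRS and SIRS models in Bartlett's regime, where susceptibles are replenished slowly. The population has size $n$, the mean infectious period is $1$, and immunity is lost at rate $\ep\to0$. Our first result, Theorem \ref{thm-exp}, is a phase diagram. If the infectious period has tail index $\alpha>1$, the threshold between extinction and persistence on the time scale $1/\ep$ is at
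\[
n=\ep^{-\chi+o(1)},\qquad \chi=\min\Big\{2-\frac1\alpha,\ \frac32\Big\}+\frac{\min\{(\alpha-2)^+,1\}}2 .
\]
The exponent increases from $1$ to $2$, with transitions at $\alpha=2$ and $\alpha=3$. Our second result, Theorem \ref{thm-window}, describes the case $\alpha>3$ exactly. The rescaled extinction time converges to the explosion time of a one-dimensional diffusion with a single parameter,
\[
\theta=\lim\; n\ep^2\Big(1-\frac1{R_0}\Big)\frac{2m_1^2+(R_0-1)m_2}{\E[\eta^2]} ,
\]
where $\eta$ is the infectious period and $m_1,m_2$ are the first two moments of the generation time.

The exponents can be understood as follows. At equilibrium the number $N$ of infected individuals is of order $n\ep$. It oscillates with a period of order $L=\ep^{-1/(\alpha\wedge2)}$, and the disease can be lost in a trough of these oscillations. Two mechanisms protect it. One is damping, which for light tails acts at a rate of order $\ep$, while noise feeds the oscillations at rate $1/N$. Damping wins if $N\gg1/\ep$. The other is the presence of carriers, that is, individuals who remain infectious throughout a trough. There are about $NL^{1-\alpha}$ of them. We prove that the smaller of the two resulting thresholds is the true one.

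The proofs represent the dynamics by the infection times, as in \cite{PP}, and reveal the durations of each infection when it starts. The total remaining infectious time then has an exact martingale decomposition. Persistence through carriers follows from a bootstrap argument which bounds the length of the troughs. For $\alpha>2$, a second functional of the remaining durations gives a change of variables that reduces the system with memory to a weakly perturbed planar Hamiltonian oscillator. We average over its orbits, and treat separately the deepest troughs, where averaging fails and carriers compete with noise.

\subsection{Literature review}
For Markovian models with fixed parameters and $n\to\infty$, the extinction time has been studied through large and moderate deviations \cite{BP,KP,Pardoux}. For the SIS model with a general infectious period, Ball, Britton and Neal \cite{BBN} showed that the exponential growth rate of the mean extinction time depends on that period only through its mean. Our results show that no such insensitivity holds when immunity is long.

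For slow replenishment, van Herwaarden and Grasman \cite{vHG} and Kamenev and Meerson \cite{KM} used WKB methods. N{\aa}sell \cite{Nasell} used a Gaussian approximation of the quasi-stationary distribution, which suggests a critical size of order $\ep^{-2}$. Andersson and Britton \cite{AB} extended this approximation to gamma distributed periods, and theirs is the closest earlier work on our question. Gaussian approximations do not in general give the extinction time correctly, see \cite{BBN,CT}. Keeling and Grenfell \cite{KG} reported that less variable durations improve persistence, whereas Lloyd \cite{Lloyd} found that they reduce it. The matter was pursued by simulation in \cite{KG2,Conlan}, and understanding endemic behaviour is among the open challenges listed in \cite{five}. That diseases with chronic carriers persist in small communities is an old observation, see \cite{Black}. We know of no published theorem on the dependence of the critical size on the distributions, nor of an earlier prediction of the exponents for $\alpha<3$.

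Several ideas that we use are known. The conservative limit of the Markovian SEIR equations appears in \cite{SS}. Feng and Thieme \cite{FT} computed the period and the local stability of deterministic models with general stage distributions and fast disease dynamics. Averaging over the orbits of a planar Hamiltonian system is classical \cite[Chapter 8]{FW}, and was applied heuristically to extinction in the Lotka--Volterra model in \cite{PK}. We carry it out by the perturbed test function method \cite{Kushner}. Long-lived individuals are also known to change the survival probability of critical branching processes \cite{Vatutin}.

\subsection{Organization of the paper}
Section \ref{sec-model} describes the model and states the results, and Section \ref{sec-special} discusses special cases. Section \ref{sec-apriori} contains a priori estimates. In Section \ref{sec-carriers} they are used to prove persistence through carriers and extinction in small populations. Section \ref{sec-reduction} reduces the dynamics to a planar oscillator, and Section \ref{sec-window} completes the proofs of both theorems. The Appendix treats the orbit averages and the limit diffusion, and proves Corollary \ref{cor-ccs}.

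\subsection{Notation}
Limits are taken along sequences of pairs $(n,\ep)$ with $\ep\to0$, and inequalities are asserted for $\ep$ small enough. The letters $C,c$ denote positive constants that do not depend on $(n,\ep)$. A deterministic quantity $K\ge1$ is \emph{subpolynomial} if $\log K=o(\log(1/\ep))$. We write $x\lesssim y$, or $x=\tilde O(y)$, if $|x|\le Ky$ for some subpolynomial $K$. We set $K_0=\log^2(1/\ep)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$, and \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(\ep^p)$ for every $p$. The drift $\dr X$ of a process $X$ is the process for which $X-\int_0^\cdot\dr X\,dt$ is a local martingale. The symbol $\RA$ denotes convergence in distribution.

\section{SEIRS and SIRS models with slowly waning immunity}\label{sec-model}

\subsection{The model}
Let $S,E,I,R$ be the numbers of susceptible, exposed, infectious and immune individuals, with $S+E+I+R=n$. The $i$th infection occurs at time $\tau_i$ and has a latent period $\xi_i$ and an infectious period $\eta_i$. The pairs $(\xi_i,\eta_i)$ are i.i.d.\ copies of a pair $(\xi,\eta)$, whose components may be dependent. Put $\zeta=\xi+\eta$ and $\zeta_i=\xi_i+\eta_i$. The individual is exposed on $[\tau_i,\tau_i+\xi_i)$ and infectious on $[\tau_i+\xi_i,\tau_i+\zeta_i)$. It is then immune for an independent exponential time of rate $\ep$. The SIRS model is the case $\xi=0$. The numbers of infections and of losses of immunity in $(0,t]$ are
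\[
A(t)=A_*\Big(\frac\lambda n\int_0^tS(u)I(u)\,du\Big),\qquad B(t)=B_*\Big(\ep\int_0^tR(u)\,du\Big),
\]
where $A_*,B_*$ are independent unit rate Poisson processes, independent of the durations. Thus $S=S(0)-A+B$. The loss of immunity may also be read as the replacement of an immune individual by a susceptible newborn. The extinction time is
\[
T=\inf\{t\ge0:E(t)+I(t)=0\}.
\]

\begin{assumption}\label{AS}
We have $\eta>0$ a.s., $\E[\eta]=1$, $R_0=\lambda>1$, and $\E[\xi^p]<\infty$ for all $p$. One of the following holds:
\begin{itemize}
\item[(L)] $\E[\eta^\alpha]<\infty$ for some $\alpha>3$;
\item[(H)] $\P(\eta>t)=t^{-\alpha+o(1)}$ as $t\to\infty$, for some $\alpha\in(1,3]$.
\end{itemize}
\end{assumption}

The epidemic starts at the endemic equilibrium. Let
\[
N=n\ep(1-1/\lambda).
\]
The equilibrium of the FLLN limit has $n/\lambda$ susceptibles and incidence $N(1+O(\ep))$, see \cite[Section 4.3]{PP} for the SIRS case. Accordingly we set $S(0)=\lfloor n/\lambda\rfloor$, and we let the infection times in $(-\infty,0]$ form an independent Poisson process of rate $N$, with i.i.d.\ durations. The initially infected individuals are those with $\tau_i+\zeta_i>0$, and the others are immune. If there are more than $n-S(0)$ such infections, we keep the $n-S(0)$ most recent ones.

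\subsection{The exponent of the critical community size}
Define
\[
\chi=\begin{cases}2-1/\alpha&\text{under (H) with }1<\alpha\le2,\\ (\alpha+1)/2&\text{under (H) with }2<\alpha\le3,\\ 2&\text{under (L).}\end{cases}
\]

\begin{theorem}\label{thm-exp}
Let Assumption \ref{AS} hold and let $c>0$.
\begin{itemize}
\item[(i)] If $n\le\ep^{-\chi+c}$, then $\ep T\to0$ in probability.
\item[(ii)] If $n\ge\ep^{-\chi-c}$, then $\ep T\to\infty$ in probability. Under (H), $\P(T>\ep^{-p})\to1$ for every $p$.
\end{itemize}
\end{theorem}

\subsection{The critical window}
The generation time has the density $g(v)=\P(\xi\le v<\zeta)$. Its first two moments are
\[
m_1=\E\big[\xi\eta+\tfrac12\eta^2\big],\qquad m_2=\E\big[\xi^2\eta+\xi\eta^2+\tfrac13\eta^3\big].
\]
Under (L) we put
\begin{equation}\label{eq-Gamma}
\Gamma=\Big(1-\frac1\lambda\Big)\frac{2m_1^2+(\lambda-1)m_2}{\E[\eta^2]},\qquad \bar\gamma=1+\frac{(\lambda-1)m_2}{2m_1^2}.
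\end{equation}
For $h\ge0$ let $\Omega_h=\{(x,y)\in\RR^2:y^2/2+e^x-1-x\le h\}$, and
\[
\fa(h)=\iint_{\Omega_h}dx\,dy,\qquad \fb(h)=\iint_{\Omega_h}e^{-x}\,dx\,dy,\qquad \Phi(h)=\int_0^h\frac{\fa(v)}{\fb(v)}\,dv .
\]
These functions do not depend on the model, and $\Phi(\infty)<\infty$. For $\theta\ge0$, let $\sT_\theta$ be the explosion time of the diffusion on $[0,\infty)$ that starts at $0$ and has generator
\[
\sL_\theta u=\frac{(\fb u')'-\theta\,\fa u'}{\fa'} .
\]
By Lemma \ref{lem-diffusion}, $0<\sT_\theta<\infty$ a.s.

\begin{theorem}\label{thm-window}
Let Assumption \ref{AS} hold with (L), and suppose that $\Gamma n\ep^2\to\theta\in[0,\infty]$. Then
\[
\bar\gamma\,\ep T\RA\theta\,\sT_\theta ,
\]
where the limit is $0$ if $\theta=0$ and $\infty$ if $\theta=\infty$.
\end{theorem}

Fix a horizon $t>0$ and a level $p\in(0,1)$. We define the \emph{critical community size} as the largest population in which extinction within that horizon is likely:
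\[
n_c(\ep)=\sup\{n:\P(T\le t/\ep)\ge p\}.
\]

\begin{coro}\label{cor-ccs}
Under Assumption \ref{AS}, $n_c(\ep)=\ep^{-\chi+o(1)}$. Under (L),
\[
n_c(\ep)\sim\frac{\theta_c}{\Gamma\ep^2}\quad\text{as }\ep\to0,
\]
where $\theta_c$ is the unique solution of $\P(\theta_c\sT_{\theta_c}\le\bar\gamma t)=p$. Moreover $\theta_c\sim\log t/\Phi(\infty)$ as $t\to\infty$.
\end{coro}

Thus, for long horizons, the critical size depends on the model only through the factor $1/\Gamma$.

\begin{remark}
The proofs also give the time scale of extinction below the threshold. If $\alpha\le2$ and $n\le\ep^{-\chi+c}$, then $T\le\ep^{-1/\alpha}$ w.h.p. If $\alpha>2$ and $\ep^{-3/2-c}\le n\le\ep^{-\chi+c}$, then $\E[\eta^2]\,T/(2m_1^2N)\RA\sT_0$. Under (H) we do not identify a limit law at the threshold itself. Non-exponential immune periods and seasonal forcing are not covered.
\end{remark}

\section{Special cases}\label{sec-special}

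Write $G=\Gamma/(1-1/\lambda)$. A larger $G$ means a smaller critical size, in the long horizon limit of Corollary \ref{cor-ccs}.

\subsection{Gamma distributed infectious periods}
In the SIRS model, let $\eta$ have a gamma distribution with shape $k$. Then
\[
G=\frac{k+1}{2k}+(\lambda-1)\frac{k+2}{3k},
\]
which decreases in $k$. It equals $\lambda$ in the Markovian case $k=1$, and tends to $(2\lambda+1)/6$, the value for a constant period, as $k\to\infty$. Replacing an exponential period by a constant one multiplies the critical size by $6\lambda/(2\lambda+1)$, a factor between $2$ and $3$. This is the direction found in \cite{Lloyd}.

\subsection{Markovian and deterministic SEIRS models}
Let $l=\E[\xi]$. For independent exponential periods and for constant periods we find, respectively,
\[
G_{\rm exp}=\lambda(l^2+l+1)+l,\qquad G_{\rm const}=\lambda\big(l^2+l+\tfrac13\big)+l^2+l+\tfrac16 .
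\]
Hence constant periods give the smaller critical size if and only if
\[
6l^2>4R_0-1 .
\]
Both of the effects reported in \cite{KG} and \cite{Lloyd} therefore occur, even without seasonal forcing. For the measles-like values $l=8/5$ and $R_0=15$, we get $G_{\rm exp}=79$ and $G_{\rm const}\approx72$, so the effect is small.

\section{A priori estimates}\label{sec-apriori}

Set
\[
\beta=\alpha\wedge2,\qquad L=\ep^{-1/\beta},\qquad s=\frac{\lambda S}n-1,\qquad J=E+I .
\]
Note that $\ep L=L^{1-\beta}$. Let $\Lambda=(1+s)I$ on $[0,\infty)$ and $\Lambda=N$ on $(-\infty,0)$. Let $\iota(v)=\bone(\xi\le v<\zeta)$, and define $\iota_i$ likewise. We use the filtration $(\sF_t)$ that reveals $(\xi_i,\eta_i)$ at time $\tau_i$. The infections on $\RR$ then form a point process with intensity $\Lambda$ and i.i.d.\ marks, and $I(t)=\sum_i\iota_i(t-\tau_i)$. When $n\ge1/\ep$, the truncation in the initial condition is w.o.p.\ not needed, and we ignore it.

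For an individual infected at a given time, $\eta_i'$ denotes its remaining infectious time and $\zeta_i'$ the time until its recovery. The total remaining infectious time is
\[
W(t)=\sum_i\eta_i' .
\]
It decreases at rate $I$ and jumps by $\eta_i$ at $\tau_i$.

Let $\psi(x)=e^{-x}-1+x$. There is a subpolynomial $\vartheta$ such that
\begin{equation}\label{eq-tails}
\E[\zeta(\zeta\wedge u)]\le\vartheta u^{2-\beta},\qquad \E[\psi(\eta/u)]\ge u^{-\beta}/\vartheta,\qquad 1\le u\le1/\ep .
\end{equation}
The first bound holds because $\E[\zeta^p]<\infty$ for $p<\alpha$. For the second, use $\psi(\eta/u)\ge\psi(1)\bone(\eta\ge u)$ if $\alpha\le2$, and $\psi(x)\ge x^2/3$ on $[0,1]$ if $\alpha>2$.

\begin{lemma}\label{lem-dev}
Let $\varphi(u,\xi,\eta)$ be a deterministic function with values in $[0,m]$ such that $\int_{-\infty}^0\E[\varphi(u,\xi,\eta)]du<\infty$. Put
\[
X(t)=\sum_{\tau_i\le t}\varphi(\tau_i,\xi_i,\eta_i),\qquad X_j(t)=\int_{-\infty}^t\E[\varphi(u,\xi,\eta)^j]\,\Lambda(u)\,du,\quad j=1,2 .
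\]
For $0<\mu\le1/m$, with probability at least $1-2e^{-K_0}$, we have $|X-X_1|\le\mu X_2+K_0/\mu$ at all times. For $\mu=1/(2m)$ this gives $X_1/2-2mK_0\le X\le3X_1/2+2mK_0$. The same holds for $B$, with intensity $\ep R$.
\end{lemma}

\begin{proof}
Since $\psi(x)\le x^2$ for $|x|\le1$, the processes $\exp(\pm\mu(X-X_1)-\mu^2X_2)$ are supermartingales. Apply the maximal inequality.
\end{proof}

We will apply this lemma to polynomially many (in $1/\ep$) functions at once. The conclusions then hold simultaneously w.o.p.

\begin{lemma}\label{lem-kill}
There is a subpolynomial $K$ such that, for every finite stopping time $t_0$ and every $t\in[1,1/\ep]$,
\begin{equation}\label{eq-kill}
\P\big(T>t_0+t,\ s\le t^{1-\beta}\text{ on }[t_0,t_0+t]\,\big|\,\sF_{t_0}\big)\le\sum_i\Big(\bone(\zeta_i'>t/2)+\frac{4K}t\,\eta_i'\,\bone(\zeta_i'\le t/2)\Big).
\end{equation}
The sum is over the individuals infected at time $t_0$.
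\end{lemma}

\begin{proof}
As long as $s\le t^{1-\beta}$, the epidemic is a thinning of the branching process in which infectious individuals give birth at rate $1+t^{1-\beta}\le2$. Let $q_k(u)$ be the probability that a newborn, or one of its descendants in the next $k$ generations, is infected $u$ time units later. Put $q_{-1}=0$, and choose $K$ with $K^{\beta-1}=9\vartheta^2$. We show by induction on $k$ that $q_k(u)\le K/u$ for $0<u\le t$.

We may assume $\bar q:=K/u\le1$. On $\{\zeta\le u/2\}$, the number of children that contribute to $q_{k+1}(u)$ is Poisson with mean at most
\[
(1+t^{1-\beta})\,\eta\,\frac K{u-\zeta}\le\eta\bar q\,\big(1+u^{1-\beta}+4\zeta/u\big).
\]
Since $\E[1-e^{-\eta\bar q}]=\bar q-\E[\psi(\eta\bar q)]$, the bounds \eqref{eq-tails} give
\begin{align*}
q_{k+1}(u)&\le\P(\zeta>u/2)+\bar q-\E[\psi(\eta\bar q)]+\bar q\big(u^{1-\beta}+4\E[\eta\zeta;\zeta\le u]/u\big)\\
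&\le\bar q+u^{-\beta}\big(4\vartheta-K^\beta/\vartheta+K(1+4\vartheta)\big)\le\bar q .
\end{align*}
An individual with $\zeta_i'\le t/2$ has at most $2\eta_i'$ further children on average, all born before $t_0+t/2$. Each of their lines survives to time $t_0+t$ with probability at most $2K/t$. This gives \eqref{eq-kill}.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{eq-nlarge}
1/N\lesssim\ep L,\qquad\text{that is,}\qquad n\ge\ep^{-(2-1/\beta)+o(1)} .
\end{equation}
Fix $p\ge2$. For subpolynomial $K_1\le K_2$, put $s_1=K_1\ep L$, $s_2=K_2\ep L$, $\ell=K_2L$, and
\[
\sigma=\ep^{-p}\wedge\inf\big\{t\ge0:\ s(t)\ge s_1\ \text{ or }\ s(t)\le-s_2\ \text{ or }\ J(t)\ge(1-1/\lambda)n/4\big\}.
\]
The next lemma says that a large deficit of susceptibles cannot occur unless a large excess has occurred first.

\begin{lemma}\label{lem-windows}
There is a constant $C_0$, and for each $K_1$ a choice of $K_2$, such that the following hold w.o.p.
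\begin{itemize}
\item[(i)] For all $t\le\sigma$, we have $\int_{t-\ell}^t\Lambda\le C_0N\ell$ and $\int_{t-C_0\ell}^t\Lambda\ge N\ell$.
\item[(ii)] If $\sigma<\ep^{-p}$, then $\sigma>K_1L/(8\lambda)$ and $s\in[s_1/2,s_1)$ on $[\sigma-K_1L/(8\lambda),\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $K_1$ and $K_2$. Before $\sigma$ we have $N/2\le\ep R\le\ep n\le CN$, and $S$ stays in an interval of length $CN\ell$. By \eqref{eq-nlarge}, $1/\ep\lesssim NL$. Apply Lemma \ref{lem-dev} with $\mu=1/K_0$ on each interval $[k\ell,(k+1)\ell]$. It shows that $B(t)-B(u)=\int_u^t\ep R+o(N\ell)$, uniformly over $0\le u\le t\le\sigma$ with $t-u=O(\ell)$. Since $A=B-S+S(0)$, the increments of $A$ over intervals of length $\ell$ are at most $CN\ell$. By Lemma \ref{lem-dev} the same is true of $\int\Lambda$, and then
\begin{equation}\label{eq-AL}
\int_u^t\Lambda=A(t)-A(u)+o(N\ell)\ge N(t-u)/2-CN\ell
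\end{equation}
for such $u,t$. This proves (i).

For $t\in[k\ell,(k+1)\ell]$, we have $J(t)\le\sum_{\tau_i\le t}\bone(\tau_i+\zeta_i>k\ell)$. By (i), for $t\le\sigma$ the compensator of this sum is at most $CN\ell\,(2+\sum_{j\ge1}\P(\zeta>j\ell))\le CN\ell$. So $J(\sigma)\le CN\ell=o(n)$.

We next exclude $s(\sigma)\le-s_2$. Suppose that $\sigma\in[k\ell,(k+1)\ell]$. Let $\varphi$ equal $1$ on $[(k-1)\ell,(k+1)\ell]$, vanish outside $[(k-2)\ell,(k+2)\ell]$, and be linear in between. Put
\[
\Psi(u)=\int_0^\infty\varphi(u+v)\bone(u+v\ge0)\,\iota(v)\,dv\le\eta\wedge4\ell ,
\]
and let $\Psi_i$ be the same function with $\iota_i$ in place of $\iota$. Then $\int_0^\sigma\varphi I\le\sum_{\tau_i\le\sigma}\Psi_i(\tau_i)$. We bound the compensator of this sum by using \eqref{eq-tails} in three ranges.
\begin{itemize}
\item For $u\ge0\vee(k-3)\ell$, we have $\E\Psi(u)\le\varphi(u)+\vartheta\ell^{1-\beta}$ and $\E\Psi(u)^2\le C\vartheta\ell^{2-\beta}$.
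\item Cut $[0,(k-3)\ell)$ into intervals of length $\ell$. The suprema of $\E\Psi$ over these intervals sum to at most $C\int_\ell^\infty g\le C\vartheta\ell^{1-\beta}$.
\item Finally, $\int_{-\infty}^0\E\Psi(u)\,du\le\int_0^{4\ell}\int_v^\infty g(w)\,dw\,dv\le C\vartheta\ell^{2-\beta}$.
\end{itemize}
In the last two ranges we also use $\Psi^2\le4\ell\Psi$. With (i), we obtain $X_1(\sigma)\le\int_0^\sigma\varphi\Lambda+C\vartheta N\ell^{2-\beta}$ and $X_2(\sigma)\le C\vartheta N\ell^{3-\beta}$. Lemma \ref{lem-dev} with $\mu=1/(4\ell)$ gives, w.o.p.\ for all $k$,
\[
-\int_0^\sigma\varphi\,sI=\int_0^\sigma\varphi\,(I-\Lambda)\le C\vartheta N\ell^{2-\beta}+4K_0\ell\le K'\ep L\,N\ell .
\]
By \eqref{eq-nlarge}, $K'$ can be taken subpolynomial and independent of $K_1,K_2$. As $s<s_1$ before $\sigma$, it follows that
\begin{equation}\label{eq-sminus}
\int_0^\sigma\varphi\,s^-I\le(CK_1+K')\,\ep L\,N\ell .
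\end{equation}
Now suppose that $s(\sigma)\le-s_2$. Let $u$ be the larger of $\sigma-\ell$ and $\sup\{t<\sigma:s(t)>-s_2/2\}$. In the first case $S(u)\ge S(\sigma)$ and $B(\sigma)-B(u)\ge N\ell/3$. In the second case $S(u)-S(\sigma)\ge ns_2/(3\lambda)\ge cN\ell$. In both cases $A(\sigma)-A(u)\ge cN\ell$, so $\int_u^\sigma I\ge cN\ell$ by \eqref{eq-AL}. The left side of \eqref{eq-sminus} is then at least $cK_2\ep L\,N\ell$. This is impossible if $K_2$ is a large multiple of $K_1+K'$.

Thus $\sigma<\ep^{-p}$ forces $s(\sigma)\ge s_1$. The intensity of $B$ is at most $\ep n$. Hence, w.o.p., $s$ increases by at most $s_1/4$ on every subinterval of $[0,\ep^{-p}]$ of length $K_1L/(8\lambda)$. Since $s(0)\le0$, this proves (ii).
\end{proof}

A lasting excess of susceptibles makes the infection grow. To measure this, we use the discounted quantity
\[
W_L(t)=\sum_{\tau_i\le t}\int_0^\infty e^{-v/L}\iota_i(t+v-\tau_i)\,dv\le nL .
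\]
Let $t_k=kK_0L$, and let $\mathcal A_k$ be the event that $s\in[s_1/2,s_1]$ on $[t_k,t_{k+1}]$.

\begin{lemma}\label{lem-growth}
Let $K_1\ge8\vartheta$ and $\mu_1=K_1/(8\vartheta L)$. Then
\[
\P(\mathcal A_k\mid\sF_{t_k})\le\exp\big(-\mu_1\big(W_L(t_k)-nLe^{-K_0}\big)\big).
\]
\end{lemma}

\begin{proof}
Between infections, $W_L'=W_L/L-I$. At an infection, $W_L$ jumps by $\omega_L=\int e^{-v/L}\iota(v)dv\le\eta\wedge L$. By \eqref{eq-tails}, $\E[\omega_L]\ge1-s_1/8$ and $\mu_1\E[\omega_L^2]\le s_1/8$. Let $\mu(t)=\mu_1e^{-(t-t_k)/L}$. The drift of $e^{-\mu W_L}$ is at most
\[
e^{-\mu W_L}\mu I\Big(1-(1+s)\big(\E[\omega_L]-\tfrac\mu2\E[\omega_L^2]\big)\Big),
\]
which is nonpositive while $s\ge s_1/2$. Apply optional stopping, and note that $\mu(t_{k+1})W_L(t_{k+1})\le\mu_1nLe^{-K_0}$.
\end{proof}

\section{Persistence through carriers and extinction in small populations}\label{sec-carriers}

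\begin{prop}\label{prop-persist}
Under (H), if $n\ge\ep^{-\chi-c}$, then $T>\ep^{-p}$ w.o.p., for every $p$.
\end{prop}

\begin{proof}
Since $\chi=1+(\alpha-1)/\beta$, we have $NL^{1-\alpha}\ge(1-1/\lambda)\ep^{-c}$, and \eqref{eq-nlarge} holds. Take $K_1=8\vartheta+24\lambda K_0$. For $t_k\le\sigma$, count the infections in $(t_k-C_0\ell,t_k]$ with $\xi_i\le L$ and $\eta_i>(C_0+1)\ell$. By Lemmas \ref{lem-dev} and \ref{lem-windows}(i), w.o.p.\ their number is at least
\[
\tfrac12N\ell\,\P\big(\xi\le L,\ \eta>(C_0+1)\ell\big)-2K_0\ \ge\ NL^{1-\alpha}/K'
\]
for all such $k$, with $K'$ subpolynomial. Here we used (H) and the fact that $\xi$ has all moments. These individuals remain infected until time $t_k+\ell\ge t_{k+1}$, so $T>\sigma$.

Each of them contributes at least $(e^{-1}-e^{-2})L$ to $W_L(t_k)$. Hence $W_L(t_k)\ge NL^{2-\alpha}/(5K')$, which is much larger than $nLe^{-K_0}$. By Lemma \ref{lem-growth}, this bound and $\mathcal A_k$ occur together with probability at most $\exp(-\ep^{-c/2})$. By Lemma \ref{lem-windows}(ii), $\sigma<\ep^{-p}$ implies w.o.p.\ that $\mathcal A_k$ occurs for some $t_k\le\sigma$. So $\sigma=\ep^{-p}$ w.o.p.
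\end{proof}

\begin{prop}\label{prop-small}
If $n\le\ep^{-(2-1/\beta)+c}$, then $T\le L$ w.h.p.
\end{prop}

\begin{proof}
Let $t=L/K_0$. On $[0,t]$ we have $s\le\lambda B(t)/n$, and the mean of this bound is at most $\lambda\ep t=\lambda K_0^{-\beta}t^{1-\beta}$. So $s\le t^{1-\beta}$ on $[0,t]$ w.h.p. For $t_0=0$, the right side of \eqref{eq-kill} is at most $(4K/t)\sum_i(\zeta_i'\wedge t)$. Its mean is at most
\[
4KN\,\E[\zeta(\zeta\wedge t)]/t\lesssim NL^{1-\beta}\le n\ep^{2-1/\beta}\le\ep^c .\qedhere
\]
\end{proof}

These two propositions prove Theorem \ref{thm-exp} for $\alpha\le2$. For $\alpha>2$ we need to control $s$ also when there are no carriers.

\begin{prop}\label{prop-apriori}
Let $\alpha>2$, $n\le\ep^{-3}$, and assume \eqref{eq-nlarge}. For a suitable $K_1$, we have $\sigma\ge T\wedge\ep^{-p}$ w.o.p.
\end{prop}

\begin{proof}
Here $L=\ep^{-1/2}$, $1/s_1=L/K_1$ and $\mu_1=s_1/(8\vartheta)$. Since $\xi$ has all moments, w.o.p.\ all remaining latent periods are at most $\ep^{-1/4}$ up to time $\ep^{-p}$. Suppose that this is the case at time $t_k$, and let $w=1/(100Ks_1)$.

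If $W_L(t_k)>w$, Lemma \ref{lem-growth} gives $\P(\mathcal A_k\mid\sF_{t_k})\le1-c/(K\vartheta)$. Suppose instead that $W_L(t_k)\le w$. Each individual contributes at least $(\eta_i'\wedge L)/2$ to $W_L(t_k)$, so $W(t_k)\le2w$, and every $\zeta_i'$ is at most $1/(2s_1)$. Lemma \ref{lem-kill} with $t=1/s_1$ gives $\P(\mathcal A_k,T>t_{k+1}\mid\sF_{t_k})\le8Kws_1\le1/2$.

By Lemma \ref{lem-windows}(ii), $\sigma<T\wedge\ep^{-p}$ requires $\mathcal A_k\cap\{T>t_{k+1}\}$ to occur for at least $K_1/(8\lambda K_0)-3$ consecutive values of $k$. For $K_1=100\lambda K\vartheta K_0^2$, this has probability at most $\ep^{-p}e^{-cK_0}$.
\end{proof}

\section{Reduction to a planar oscillator}\label{sec-reduction}

In this section and the next we assume that
\begin{equation}\label{eq-standing}
\alpha>2,\qquad n\ge\ep^{-3/2+o(1)},\qquad\text{and, under (H),}\quad n\le\ep^{-\chi+c}\ \text{ for some }c>0 .
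\end{equation}
Under (L) we take $\alpha<4$. Let $\kappa=m_2/(2m_1)$ under (L) and $\kappa=0$ under (H). The frequency, the damping rate and the noise intensity are
\[
\omega=\Big(\frac{\ep(\lambda-1)}{m_1}\Big)^{1/2},\qquad \gamma=\ep+\kappa\omega^2,\qquad \delta=\frac{\E[\eta^2]}{m_1^2N}.
\]
Put $\varrho=\delta+\ep$, and note that $\varrho\lesssim\omega$. By \eqref{eq-standing} we can fix $c_0\in(0,1/4)$ such that
\begin{equation}\label{eq-D}
D:=\ep^{c_0}/\omega\qquad\text{satisfies}\qquad D^{1-\alpha}\le\ep^{c_0}\varrho .
\end{equation}
This is where the exponent $(\alpha+1)/2$ enters the proof of extinction.

Call an infection \emph{short} if $\zeta_i\le D$ and \emph{long} otherwise, and split $W=W^s+W^l$ accordingly. Define
\[
W_2(t)=\sum_{i\text{ short},\ \tau_i\le t}\int_0^\infty v\,\iota_i(t+v-\tau_i)\,dv\ \le\ DW(t).
\]
This process decreases at rate $W^s$. At an infection it jumps by a copy of $\nu=\bone(\zeta\le D)\int v\,\iota(v)dv$, and $0\le m_1-\E[\nu]\lesssim D^{2-\alpha}$. We normalize as follows:
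\[
\bL=\frac\Lambda N,\qquad Y=\frac s{m_1\omega},\qquad (Z,Z^s,Z^l,V)=\frac{(W,W^s,W^l,W_2)}{m_1N}.
\]
Let $t_*=K_*/\varrho$, where $K_*\to\infty$ is subpolynomial and $t_*\ge2L$. For subpolynomial $K_3\ge K_0$ and $K_4$, put $z_*=\delta/(\omega K_4)$ and
\[
\sigma_0=t_*\wedge\inf\{t\ge0:|Y|\ge K_3\text{ or }Z\ge K_3\text{ or }J\ge K_3^2N\},\qquad \sigma_*=\inf\{t\ge0:Z\le z_*\}.
\]
Before $\sigma_0$ we have $\bL\lesssim1$. By the law of large numbers, $(Z(0),Y(0))\to(1,0)$ in probability.

\begin{lemma}\label{lem-stop}
We can choose $K_3$ and $K_4$, independently of $K_*$, so that:
\begin{itemize}
\item[(i)] w.o.p., $J<K_3^2N$ on $[0,\sigma_0]$;
\item[(ii)] if $n\le\ep^{-3}$, then $\sigma_0\ge T\wedge t_*$ w.h.p.;
\item[(iii)] if $n\le\ep^{-3}$, then $\P(\sigma_*\le t_*/2,\ T>\sigma_*+L)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $h>0$ with $\P(\eta>2h)\ge1/2$. Let $t\in(kh,(k+1)h]$ with $t<\sigma_0$. Each infection in $(kh,t]$ with $\eta_i>2h$ contributes at least $h$ to $W(t)\le m_1K_3N$. By Lemma \ref{lem-dev}, $\int_{kh}^t\Lambda\le CK_3N$. The bound on $J$ in the proof of Lemma \ref{lem-windows}, with $h$ in place of $\ell$, now gives $J\le CK_3N$ on $[0,\sigma_0]$.

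(ii) Take $p=2$ and $K_1,K_2$ as in Proposition \ref{prop-apriori}. Then, w.o.p.\ up to time $T\wedge t_*$, we have $|Y|\le CK_2$ and Lemma \ref{lem-windows}(i) applies. It remains to bound $W(t)$ for $t\le\sigma_0\wedge T$.

Let $\Sigma$ be the sum of $W^l(0)$ and of the $\eta_i$ of the long infections in $(0,\sigma_0]$. By \eqref{eq-D}, $\E[\Sigma]\lesssim N(D^{2-\alpha}+t_*D^{1-\alpha})\lesssim N\ep^{c}$. So $\Sigma\le N$ w.h.p.

Let $t\in[k\ell,(k+1)\ell]$. If $k\ge1$, the integral of $W^s$ over $[(k-1)\ell,k\ell]$ is at most the sum of the marks $\nu_i\le D^2$ of the infections in $((k-2)\ell,k\ell]$. By Lemma \ref{lem-dev} this sum is at most $CN\ell+2D^2K_0$. As $D\le\ell\lesssim N$, there is $u\in[(k-1)\ell,k\ell]$ with $W^s(u)\lesssim N$. If $k=0$, take $u=0$. Then
\[
W(t)\le W^s(u)+\Sigma+\Big(\sum_{i\text{ short},\ u<\tau_i\le t}\eta_i-\int_u^t\Lambda\Big)+\int_u^tsI .
\]
By Lemma \ref{lem-dev} with $\mu=1/\ell$, the term in brackets is at most $CN+CK_0\ell$. The last integral is at most $Cs_1N\ell=CK_1K_2N$. So $W(t)\lesssim N$, with a subpolynomial factor that depends neither on $K_3$ nor on $K_*$. Choosing $K_3$ larger than these factors proves (ii).

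(iii) Apply Lemma \ref{lem-kill} at time $\sigma_*\wedge t_*$ with $t=1/(m_1\omega K_3)\le L$. Before $\sigma_0$ we have $s\le1/t$. Also $W(\sigma_*)\le CL/K_4$, and w.o.p.\ the remaining latent periods are at most $\ep^{-1/4}$. For $K_4=KK_3K_0$, every $\zeta_i'$ is at most $t/2$, and the bound in \eqref{eq-kill} is at most $C/K_0$. Now use (ii).
\end{proof}

The next lemma shows that the ages of infection are close to equilibrium.

\begin{lemma}\label{lem-loceq}
For some $c>0$ we have $\E\int_0^{\sigma_0}|\bL-Z|\,dt\le\ep^ct_*$. Under (L), also $\E\int_0^{\sigma_0}|V-\kappa Z|\,dt\le\ep^ct_*$.
\end{lemma}

\begin{proof}
Each of $I$, $W$, $W_2$ has the form $\sum_if(t-\tau_i,\xi_i,\eta_i)$ with $0\le f(v,\xi,\eta)\le\zeta^j\bone(0\le v<\zeta)$, for $j=0,1,2$ respectively. In the cases we need, $j+1<\alpha$. Let $\bar f(v)=\E[f(v,\xi,\eta)]$. The integrals $\int\bar f$ equal $1$, $m_1$ and $m_2/2-\tilde O(D^{3-\alpha})$ respectively. It therefore suffices to compare $N^{-1}\sum_if(t-\tau_i,\xi_i,\eta_i)$ with $\bL(t)\int\bar f$.

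For fixed $t$ and on $\{t<\sigma_0\}$, the difference $N^{-1}\sum_if-\bar f*\bL(t)$ is a compensated sum whose intensity is $\tilde O(N)$. The marks with $\zeta\le N^{1/10}$ contribute $\tilde O(N^{-3/10})$ in $L^2$. The others contribute $\tilde O(\E[\zeta^{j+1};\zeta>N^{1/10}])$ in $L^1$. Both are $O(\ep^c)$. For $j=0$ no truncation is needed, and the second moment is $\tilde O(1/N)$.

Let $x=(\bL-1)\bone_{[0,\sigma_0)}$. On $[0,\sigma_0)$ we have
\[
\bar f*\bL-\bL\!\int\!\bar f=\bar f*x-x\!\int\!\bar f,\qquad x-g*x=\frac{sI}N+\Big(\frac IN-g*\bL\Big).
\]
For $t\ge\sigma_0$ we have $|g*x(t)|\lesssim\int_{t-\sigma_0}^\infty g$, which is square integrable. Hence, in the norm of $L^2(\RR)$,
\[
\E\|x-g*x\|^2\lesssim(\ep+1/N)t_*+1\lesssim\ep^{1/2}t_*,\qquad \|x\|^2\lesssim t_* .
\]
Denote Fourier transforms by $\mathrm F$. Since $g$ is a probability density with a finite positive mean, $|1-\mathrm Fg(k)|\ge c(|k|\wedge1)$. Take $b\in(0,1)$ with $j+1+b<\alpha$. Then
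\[
|\mathrm F\bar f(k)-\mathrm F\bar f(0)|\le C(|k|\wedge1)^b\le C|1-\mathrm Fg(k)|^b .
\]
By Plancherel's theorem and H\"older's inequality, $\|\bar f*x-x\int\bar f\|\le C\|x-g*x\|^b\|x\|^{1-b}$. The lemma follows from the Cauchy--Schwarz and Jensen inequalities.
\end{proof}

We now introduce the corrected variables
\[
z=Z-\omega YV,\qquad y=Y+\omega(V-\kappa).
\]
Since $V\le DZ$, on $[0,\sigma_0]$ we have
\begin{equation}\label{eq-close}
|z-Z|\lesssim\ep^{c_0}Z,\qquad |y-Y|\lesssim\ep^{c_0}(1+Z).
\end{equation}
In particular $z\ge0$. For a function $f(z,y)$, define $\sG f=\omega\{f\}+\sG_1f$, where
\begin{align*}
\{f\}&=yz\,\partial_zf+(1-z)\,\partial_yf,\\
\sG_1f&=(\kappa-m_1)\omega^2y^2z\,\partial_zf-(\ep+\kappa\omega^2z)\,y\,\partial_yf+\tfrac\delta2\,z\,\partial_z^2f .
\end{align*}

\begin{prop}\label{prop-ito}
There are $c_1>0$ and a process $\sE\ge0$ with $\E\int_0^{\sigma_0}\sE\,dt\le\ep^{c_1}$ such that the following holds. If the derivatives of $f$ of orders $1,2,3$ are bounded by $M$ on $\{z\ge0\}$, then
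\[
\big|\dr f(z,y)-\sG f(z,y)\big|\le M\sE\qquad\text{on }[0,\sigma_0).
\]
Moreover, w.h.p.\ all jumps of $Z,Y,z,y$ in $[0,\sigma_0]$ are at most $\ep^{c_1}$.
\end{prop}

\begin{proof}
Call a process \emph{negligible} if its absolute value has an expected integral over $[0,\sigma_0]$ of order $O(\ep^c)$ for some $c>0$. A process that is $\tilde O(\ep^c\varrho)$ is negligible. Since $\ep R=N-\ep ns/\lambda-\ep J$ and $\lambda/n=m_1\omega^2/N$, the drifts are
\begin{equation}\label{eq-drifts}
\dr Z=\frac{\omega Y\bL}{1+s},\qquad \dr Y=\omega(1-\bL)-\ep Y+\tilde O(\ep^{3/2}),\qquad \dr V=\bL-Z+e,
\end{equation}
where $e=Z^l-(1-\E[\nu]/m_1)\bL$. For each $t$ we have
\begin{equation}\label{eq-long}
\E[Z^l(t);t<\sigma_0]\lesssim\E[\zeta^2;\zeta>D]\lesssim D^{2-\alpha}.
\end{equation}
As $\omega D\le1$, it follows from \eqref{eq-D} that $\omega e$ is negligible. Similarly $\E[V(t);t<\sigma_0]\lesssim\E[\zeta^3;\zeta\le D]$. This is bounded under (L), and is $\tilde O(D^{3-\alpha})$ under (H). So $\ep^{3/2}(1+V)$ is negligible, and under (H) so is $\omega^2(1+V)$.

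At an infection $Y$ jumps by $-\omega/N$, and at a loss of immunity it jumps by $\omega/N$. The covariation of $Y$ and $V$ therefore has a rate that is $\tilde O(\omega/N)$. By the product rule and \eqref{eq-drifts}, up to negligible terms,
\begin{align*}
\dr y&=\omega(1-z)-\ep Y-\omega^2YV,\\
\dr z&=\omega YZ-m_1\omega^2Y^2\bL-\omega^2V(1-\bL)\\
&=\omega yz+\omega^2\big[\,yYV-(V-\kappa)Z-m_1Y^2\bL-V(1-\bL)\big].
\end{align*}
Under (L), Lemma \ref{lem-loceq} and \eqref{eq-close} allow us to replace $(V,\bL,Z,Y)$ by $(\kappa z,z,z,y)$ in the terms of order $\ep$. The square bracket then becomes $(\kappa-m_1)y^2z$. Under (H) all terms of order $\ep$ are negligible. In both cases we obtain the first order part of $\sG$.

At an infection, since $\nu\le D\eta$, the jump of $(z,y)$ is
\begin{equation}\label{eq-jump}
\Delta=\Big(\frac\eta{m_1N},0\Big)+\tilde O\Big(\ep^{c_0}\,\frac{1+\eta}N\Big).
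\end{equation}
At a loss of immunity it is $\tilde O(\omega/N)$, and these jumps have rate $O(N)$. Fix $r\in(2,\alpha\wedge3)$. The remainder in the second order Taylor formula is at most $CM(|\Delta|^2\wedge|\Delta|^3)\le CM|\Delta|^r$. So the jumps add to the drift of $f$ the term
\[
\tfrac\delta2\,\bL\,\partial_z^2f+\tilde O\big(M\delta(\ep^{c_0}+N^{2-r})\big).
\]
By Lemma \ref{lem-loceq} we may replace $\bL$ by $z$ here, which proves the first assertion. For the second, the expected number of infections in $[0,\sigma_0]$ is $\tilde O(Nt_*)$, hence $\tilde O(N^2)$. As $r>2$, w.h.p.\ all of them have $\eta_i\le N\ep^c$, for a small $c>0$.
\end{proof}

\section{Proofs of Theorems \ref{thm-exp} and \ref{thm-window}}\label{sec-window}

The energy of the oscillator is
\[
H=y^2/2+z-1-\log z,\qquad\text{and}\qquad\{H\}=0 .
\]
In Sections \ref{sec-avg} and \ref{sec-trough} we assume, in addition to \eqref{eq-standing}, that
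\begin{equation}\label{eq-standing2}
\delta/\omega\le\ep^{c}\ \text{ for some }c>0,\qquad \theta_n:=2\gamma/\delta\to\theta\in[0,\infty].
\end{equation}
Under (L) we have $\theta_n=\Gamma n\ep^2$ and $\gamma=\bar\gamma\ep$. Under (H) we have $\theta=0$. If $\theta<\infty$, then $\varrho$ and $\delta$ are of the same order, and $n\le\ep^{-3}$.

\subsection{Averaging}\label{sec-avg}
For a small $c_2>0$, let $h_*=c_2\log(1/\ep)$ and $\sigma_1=\inf\{t:H\ge h_*\}$.

\begin{prop}\label{prop-avg}
Let $c_2$ be small enough. If $\theta<\infty$, then $\sigma_1<\sigma_0\wedge T$ w.h.p., and $\delta\sigma_1/2\RA\sT_\theta$. If $\theta=\infty$, then $\ep T\to\infty$ in probability.
\end{prop}

\begin{proof}
Let $u$ be a smooth function on $[0,\infty)$ with derivatives of order $O(e^{Ch})$. Lemma \ref{lem-avg} provides a function $\phi$ such that
\[
\sG_1[u(H)]+\{\phi\}=\tfrac\delta2(\sL_{\theta_n}u)(H),
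\]
and such that $\phi$ and its derivatives are $O(\varrho e^{CH})$. Let $f$ be $u(H)+\phi/\omega$, multiplied by a smooth cutoff that equals $1$ for $H\le h_*+1$ and $0$ for $H\ge h_*+2$. On $\{H\le h_*+1\}$,
\[
f=u(H)+O\big(\ep^{-Cc_2}\varrho/\omega\big),\qquad \sG f=\tfrac\delta2(\sL_{\theta_n}u)(H)+O\big(\ep^{-Cc_2}\varrho^2/\omega\big).
\]
The derivatives of $f$ up to order $3$ are $O(\ep^{-Cc_2})$. Both $\varrho/\omega$ and the error in Proposition \ref{prop-ito} are bounded by positive powers of $\ep$. So for small $c_2$, for $q\ge0$, and for every stopping time $\sigma'\le\sigma_1\wedge\sigma_0$,
\begin{equation}\label{eq-dynkin}
\E\big[e^{-q\delta\sigma'/2}f(\sigma')\big]=\E[f(0)]+\frac\delta2\,\E\int_0^{\sigma'}e^{-q\delta t/2}(\sL_{\theta_n}u-qu)(H)\,dt+o(1),
\end{equation}
where $f(t)$ stands for $f(z(t),y(t))$.

We have $H(0)\to0$ in probability. W.h.p.\ the jumps are at most $\ep^{c_1}$, so that $H\le h_*+1$ on $[0,\sigma_1\wedge\sigma_0]$. On that interval $Z>0$ and $|Y|,Z\le Ch_*<K_3$, by \eqref{eq-close}. With Lemma \ref{lem-stop}(i), this shows that w.h.p.\ $T>\sigma_1\wedge\sigma_0$, and that either $\sigma_1<\sigma_0$ or $\sigma_0=t_*$.

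Let $\theta<\infty$ and $q>0$. Take for $u$ the bounded solution $u_{q,\theta_n}$ of $\sL_{\theta_n}u=qu$, $u(0)=1$, given by Lemma \ref{lem-diffusion}. Take $\sigma'=\sigma_1\wedge\sigma_0$. Since $\delta t_*\to\infty$ and $h_*\to\infty$, \eqref{eq-dynkin} gives
\[
\E\big[e^{-q\delta\sigma_1/2}\big]\to1/u_{q,\theta}(\infty)=\E\big[e^{-q\sT_\theta}\big].
\]
So $\delta\sigma_1/2\RA\sT_\theta$, and in particular $\sigma_1<t_*$ w.h.p.

Let $\theta=\infty$. Take $u(h)=h$ and $q=0$, with the cutoff placed at level $2$. Let $\sigma'$ be the minimum of $t/\ep$, $\sigma_0$ and the first time that $H\ge1$. We have $\sL_{\theta_n}u\le\fb'/\fa'\le C$ on $[0,1]$. Hence $\E[f(\sigma')]\le Ct\delta/\ep+o(1)\to0$. Therefore, w.h.p., $H<1$ on $[0,t/\ep]$, for every fixed $t$.
\end{proof}

\subsection{From deep troughs to extinction}\label{sec-trough}
At time $\sigma_1$ the troughs still contain a number of infected individuals that is a positive power of $1/\ep$. The averaging error is too large to follow them further down. We use instead the function
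\[
U=e^{-H}=z\,e^{1-z-y^2/2},
\]
whose derivatives are bounded up to $z=0$.

\begin{prop}\label{prop-trough}
If $\theta<\infty$ and $c_2$ is small enough, then $\delta(T-\sigma_1)\to0$ in probability.
\end{prop}

\begin{proof}
Put $u_0=\ep^{c_2}$, $u_1=\ep^{c_2/2}$ and $t_1=\ep^{c_2/4}/\delta$. We take $c_2$ so small that $\ep^{c_0}$, $\ep^{c_1}$ and $\delta/\omega$ are all $o(u_0)$. Then $\sigma_*\ge\sigma_1$ on $\{\sigma_1<\sigma_0\}$, and
\begin{equation}\label{eq-small}
u_0/\delta+1/\omega+(\ep^{c_0}+\ep^{c_1})t_*\lesssim u_1t_1 .
\end{equation}
On $\{\sigma_1<\sigma_0\}$, let
\[
\sigma_2=(\sigma_1+t_1)\wedge\sigma_0\wedge\sigma_*\wedge\inf\{t\ge\sigma_1:U\ge u_1\}.
\]
All integrals and increments below are over $[\sigma_1,\sigma_2]$, and are set to zero if $\sigma_1\ge\sigma_0$. The trough regions are
\[
\sQ=\{Z\le1/2,\ |Y|\le5\},\qquad \sQ_0=\{Z\le1/4,\ |Y|\le3\}.
\]

\emph{Step 1: $U$ stays small.} We have $\{U\}=0$ and $|\sG_1U|\lesssim\delta U$ before $\sigma_0$. By Proposition \ref{prop-ito},
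\begin{equation}\label{eq-DU}
\E\int|\dr U|\,dt\lesssim\delta u_1t_1+\ep^{c_1}\lesssim\delta u_1t_1 .
\end{equation}
Since $U(\sigma_1)\le u_0$, Markov's inequality gives $\P(\sigma_1<\sigma_0,\ U(\sigma_2)\ge u_1)\lesssim\ep^{c_2/4}$.

\emph{Step 2: little noise accumulates in the troughs.} Let $\Upsilon(u)=(u+z_*)(1-\log(u+z_*))$. On $[0,1]$ this function is nonnegative and concave, with $|\Upsilon'|\lesssim1$ and $\Upsilon''(u)=-1/(u+z_*)$. We have $d\Upsilon(U)=\Upsilon'(U_-)\,dU$ minus a sum of nonnegative jump terms.

Fix $\eta_0>0$ with $\P(\eta_0\le\eta\le1/\eta_0)\ge1/2$. Consider an infection with such a value of $\eta$, occurring while the state is in $\sQ$. There $\partial_zU\ge c$, so \eqref{eq-jump} gives $c/N\le\Delta U\le C/N$. We also have $U\le CZ$ and $1/N\le z_*\le Z$. The corresponding jump term is therefore at least $c/(N^2Z)$. These infections have rate at least $N\bL/2$. Since $\Upsilon(U(\sigma_1))\lesssim u_0$, we deduce from \eqref{eq-DU} that
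\begin{equation}\label{eq-step2}
\E\int\bone_\sQ\,\frac\bL Z\,dt\lesssim u_1t_1 .
\end{equation}

\emph{Step 3: little time is spent in the troughs.} We must remove the weight $\bL/Z$ from \eqref{eq-step2}. Lemma \ref{lem-loceq} is not precise enough when $Z$ is of order $z_*$. Let $\varphi_0(Z,Y)\in[0,1]$ be a smooth function that equals $1$ on $\sQ_0$ and vanishes outside $\{Z\le1/3,\ |Y|\le4\}$. Put $\varphi=\varphi_0/Z$, so that $0\le\varphi V\le D$. Jumps never decrease $Z$, and they change $Y$ by $\omega/N$. Hence the product rule gives
\[
\dr(\varphi V)\le-\varphi Z^s+\bone_\sQ\,\bL/Z+V\,\dr\varphi .
\]
By \eqref{eq-drifts} and Taylor's formula,
\[
|\dr\varphi|\lesssim\bone_\sQ\Big(\frac\omega Z+\frac{\omega\bL}{Z^2}+\frac{\delta\bL}{Z^3}\Big).
\]
Now $V\le DZ$ and $\delta/Z\le\delta/z_*\lesssim\omega$. So $|V\dr\varphi|\lesssim\ep^{c_0}(1+\bone_\sQ\bL/Z)$. Moreover $\varphi Z^s\ge\bone_{\sQ_0}-Z^l/z_*$. By \eqref{eq-long} and \eqref{eq-D},
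\[
\E\int\frac{Z^l}{z_*}\,dt\lesssim t_*\,\frac{\omega D^{2-\alpha}}\delta\lesssim\ep^{c_0}t_* .
\]
Integrating, and using \eqref{eq-small} and \eqref{eq-step2}, we obtain
\begin{equation}\label{eq-step3}
\E\int\bone_{\sQ_0}\,dt\lesssim u_1t_1 .
\end{equation}

\emph{Step 4: the oscillator cannot avoid the troughs.} Let $f=ye^{-z}/(1+y^2)$. Then
\[
\{f\}=e^{-z}\Big[\frac{(1-y^2)(1-z)}{(1+y^2)^2}-\frac{zy^2}{1+y^2}\Big].
\]
For $|y|\ge2$ this is at most $-ce^{-z}/(1+y^2)$. For $|y|\le2$ we have $(1+z)e^{-z}\le C(\bone_{\sQ_0}+U)$, as one sees by treating $z<1/5$ and $z\ge1/5$ separately. In all cases,
\[
\{f\}\le-\frac{ce^{-z}}{1+y^2}+C(\bone_{\sQ_0}+U).
\]
Apply Proposition \ref{prop-ito} to $f$ and divide by $\omega$. Since $|\sG_1f|\lesssim\delta$ and $|y|\lesssim1$, the bounds \eqref{eq-small} and \eqref{eq-step3} give $\E\int\bone(z\le2)\,dt\lesssim u_1t_1$. The same proposition applied to the function $y$, for which $\{y\}=1-z$, gives $\E\int(z-1)\,dt\lesssim u_1t_1$. Since $1\le(z-1)+2\cdot\bone(z\le2)$, we conclude that $\E\int dt\lesssim u_1t_1$. So $\sigma_2<\sigma_1+t_1$ w.h.p.

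By Proposition \ref{prop-avg}, $\sigma_1+t_1\le t_*/2$ w.h.p. By Steps 1 and 4, w.h.p.\ $\sigma_2=\sigma_0\wedge\sigma_*$. By Lemma \ref{lem-stop}(ii), and since $\sigma_*\le T$, this means that $\sigma_*\le\sigma_1+t_1$ w.h.p. Lemma \ref{lem-stop}(iii) now gives $\sigma_1<T\le\sigma_1+t_1+L$ w.h.p. Finally, $\delta(t_1+L)\to0$.
\end{proof}

\subsection{Completing the proofs}
Theorem \ref{thm-exp}(ii) under (H) is Proposition \ref{prop-persist}, and Theorem \ref{thm-exp}(i) for $\alpha\le2$ is Proposition \ref{prop-small}. Under (L), Theorem \ref{thm-exp} follows from Theorem \ref{thm-window}. It remains to prove Theorem \ref{thm-window}, and Theorem \ref{thm-exp}(i) for $2<\alpha\le3$. By passing to subsequences, we may assume that $\log n/\log(1/\ep)$ has a limit $\rho\in[0,\infty]$.

If $\rho>3/2$, then \eqref{eq-standing} and \eqref{eq-standing2} hold. For $\theta=\infty$, Proposition \ref{prop-avg} gives $\ep T\to\infty$. For $\theta<\infty$, Propositions \ref{prop-avg} and \ref{prop-trough} give $\delta T/2\RA\sT_\theta$, and hence $\gamma T=\theta_n\delta T/2\RA\theta\sT_\theta$. Under (H) we have $\theta=0$ and $\gamma=\ep$, so $\ep T\to0$.

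If $\rho\le3/2$, we must show that $\ep T\to0$. For $\rho<3/2$ this is Proposition \ref{prop-small}. For $\rho=3/2$, condition \eqref{eq-standing} holds, $\delta=\ep^{1/2+o(1)}$ and $z_*=\ep^{o(1)}$. Let $f$ be $H$ multiplied by a smooth cutoff that equals $1$ on $\{z_*/2\le z\le2K_3,\ |y|\le2K_3\}$. We can choose it so that $f$ and its first three derivatives are $\tilde O(1)$. Before $\sigma_0\wedge\sigma_*$,
\[
\sG f=\frac\delta{2z}+\tilde O(\ep)\ge\frac\delta{5K_3}.
\]
Proposition \ref{prop-ito} gives $\E[\sigma_0\wedge\sigma_*]\lesssim1/\delta$, with a subpolynomial factor that does not depend on $K_*$. For $K_*$ large enough, it follows that $\sigma_0\wedge\sigma_*\le t_*/2$ w.h.p. By Lemma \ref{lem-stop}(ii) and (iii), $T\le t_*/2+L=\ep^{-1/2+o(1)}$ w.h.p. \hfill$\Box$

\section{Appendix}

\subsection{Averages over the orbits}
Put $x=\log z$, so that $\{f\}=y\,\partial_xf+(1-e^x)\partial_yf$. Let $v=\operatorname{sign}(x)\sqrt{2(e^x-1-x)}$. This is a smooth diffeomorphism of $\RR$, and we denote its inverse by $x=X(v)$. From $X'(v)=v/(e^{X(v)}-1)$ we see that $1/X'$ and all derivatives of $X$ grow at most polynomially. In the coordinates $(v,y)$ we have $H=(v^2+y^2)/2$, and
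\[
\{f\}=\frac{y\,\partial_vf-v\,\partial_yf}{X'(v)} .
\]
Let $R_\varphi$, $\varphi\in\RR$, be the rotations generated by $y\,\partial_v-v\,\partial_y$. The time average of a function $f$ over an orbit is
\[
\langle f\rangle=\frac1{\fa'(H)}\int_0^{2\pi}(X'f)\circ R_\varphi\,d\varphi,\qquad\text{where}\qquad \fa'(h)=\int_0^{2\pi}X'(\sqrt{2h}\cos\varphi)\,d\varphi .
\]
The last integral is a smooth even function of $\sqrt{2h}$. So $\fa'$ is smooth and positive on $[0,\infty)$, and $1/\fa'$ and all derivatives of $\fa$ grow at most polynomially.

Since $\langle\{f\}\rangle=0$, the choices $f=y$ and $f=y^3/3$ give $\langle z\rangle=1$ and $\langle y^2z\rangle=\langle y^2\rangle$. In general $\fa'\langle f\rangle=\frac d{dh}\iint_{\Omega_h}f\,dx\,dy$. For a vector field $F$, the divergence theorem therefore gives $\fa'\langle F\cdot\nabla H\rangle=\iint_{\Omega_h}\operatorname{div}F$. Taking $F=(0,y)$ and $F=(1-e^{-x},0)$, we obtain
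\begin{equation}\label{eq-averages}
\langle y^2\rangle=\frac\fa{\fa'},\qquad \Big\langle\frac{(z-1)^2}z\Big\rangle=\frac\fb{\fa'},\qquad \Big\langle\frac1z\Big\rangle=\frac{\fb'}{\fa'} .
\end{equation}
Hence $\fb'=\fb+\fa'$, that is, $\fb(h)=h\int_0^1e^{h(1-w)}\fa'(hw)\,dw$. It follows that $\fb(h)/h$ is smooth and positive on $[0,\infty)$, and that $\fb(h)\ge ce^h$ for $h\ge1$. In particular $\Phi$ is smooth and $\Phi(\infty)<\infty$.

\begin{lemma}\label{lem-avg}
Let $u$ be smooth on $[0,\infty)$, with each derivative of order $O(e^{Ch})$. There is a smooth function $\phi$ on $\{z>0\}$ such that $\sG_1[u(H)]+\{\phi\}=\frac\delta2(\sL_{2\gamma/\delta}u)(H)$. The function $\phi$ and each of its derivatives in $(z,y)$ are $O(\varrho e^{CH})$, with constants that depend only on the order and on the bounds for $u$.
\end{lemma}

\begin{proof}
We have
\[
f:=\sG_1[u(H)]=u'(H)\Big[(\kappa-m_1)\omega^2y^2(z-1)-(\ep+\kappa\omega^2z)y^2+\frac\delta{2z}\Big]+\frac\delta2u''(H)\frac{(z-1)^2}z .
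\]
By the identities above, $\langle f\rangle=\frac\delta2(\sL_{2\gamma/\delta}u)(H)$. The function $F=X'(f-\langle f\rangle)$ has mean zero on each circle. Put
\[
\phi=-\frac1{2\pi}\int_0^{2\pi}\varphi\;F\circ R_\varphi\,d\varphi .
\]
An integration by parts gives $\{\phi\}=-F/X'=\langle f\rangle-f$.

Let $\sP$ be the class of smooth functions of $(v,y)$ each of whose derivatives is $O(e^{CH})$ for some $C$. It contains $z^{\pm1}$, $(X')^{\pm1}$, $1/\fa'(H)$ and the functions $u^{(k)}(H)$. It is stable under products, under integration over rotations, and under $\partial_z=(zX')^{-1}\partial_v$. So $\phi/\varrho\in\sP$, with bounds that are uniform in $(n,\ep)$.
\end{proof}

\subsection{The limit diffusion}

\begin{lemma}\label{lem-diffusion}
For $q>0$ and $\theta\ge0$, the equation $\sL_\theta u=qu$, $u(0)=1$, has a bounded increasing solution $u_{q,\theta}$, smooth on $[0,\infty)$. Its $k$th derivative is $O(e^{C_kh})$, locally uniformly in $\theta$, with $C_k$ independent of $q$ and $\theta$. As $h\to\infty$, $u_{q,\theta}(h)$ converges, locally uniformly in $\theta$, to a continuous function of $\theta$. Moreover
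\begin{equation}\label{eq-laplace}
\E[e^{-q\sT_\theta}]=\frac1{u_{q,\theta}(\infty)},\qquad \E[\sT_\theta]=\int_0^\infty\frac{e^{\theta\Phi(h)}}{\fb(h)}\int_0^h\fa'(w)e^{-\theta\Phi(w)}\,dw\,dh<\infty .
\end{equation}
The law of $\sT_\theta$ has no atoms, has support $[0,\infty)$, and is stochastically nondecreasing in $\theta$.
\end{lemma}

\begin{proof}
The equation is equivalent to
\begin{equation}\label{eq-u}
u'(h)=q\,\frac h{\fb(h)}\int_0^1\fa'(hw)\,u(hw)\,e^{\theta(\Phi(h)-\Phi(hw))}\,dw,\qquad u(0)=1 .
\end{equation}
Successive approximation gives an increasing solution with $u'\le qe^{\theta\Phi(\infty)}\Phi'u$. This yields boundedness, the uniform convergence at infinity, and continuity in $\theta$. The bounds on the derivatives follow by differentiating \eqref{eq-u}.

The diffusion has scale density $e^{\theta\Phi}/\fb$ and speed density $\fa'e^{-\theta\Phi}$. The scale function diverges at $0$, and the integral in \eqref{eq-laplace} is at most $\Phi(\infty)e^{\theta\Phi(\infty)}$. So $0$ is an entrance boundary, $\infty$ is reached in finite time, and \eqref{eq-laplace} consists of the usual formulas for passage times \cite[Chapter 4]{IM}.

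For $h>0$, the time $\sT_\theta$ is the sum of the passage time from $0$ to $h$ and an independent passage time from $h$ to $\infty$. The first is an infinite sum of independent exponential variables \cite{Kent}, so it has a density and full support. The mean of the second tends to $0$ as $h\to\infty$. This proves the claims on atoms and support. The drift is nonincreasing in $\theta$ and the diffusion coefficient does not depend on $\theta$. The last claim therefore follows from the comparison theorem for one-dimensional diffusions \cite[Chapter VI]{IW}.
\end{proof}

\subsection{Proof of Corollary \ref{cor-ccs}}
The first assertion follows from Theorem \ref{thm-exp}. By Lemma \ref{lem-diffusion}, the function $P(\theta)=\P(\sT_\theta\le\bar\gamma t/\theta)$ is continuous and strictly decreasing, with $P(0+)=1$ and $P(\infty)=0$. By Theorem \ref{thm-window}, $\P(T\le t/\ep)\to P(\theta)$ along every sequence with $\Gamma n\ep^2\to\theta\in[0,\infty]$. Hence $\Gamma\ep^2n_c(\ep)\to\theta_c$.

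Using $u\ge1$ in \eqref{eq-u}, we get $u_{q,\theta}(\infty)\ge q\,\E[\sT_\theta]$. With Markov's inequality, this gives for every $x>0$
\[
1-\E[\sT_\theta]/x\ \le\ \P(\sT_\theta\le x)\ \le\ e\,x/\E[\sT_\theta].
\]
So the ratio of $\bar\gamma t/\theta_c$ to $\E[\sT_{\theta_c}]$ lies between two positive constants that depend only on $p$. In particular $\theta_c\to\infty$ as $t\to\infty$. In \eqref{eq-laplace}, restricting the integration to small $w$ and large $h$ gives a lower bound on $\E[\sT_\theta]$. Together with the upper bound above, it shows that $\log\E[\sT_\theta]\sim\theta\,\Phi(\infty)$ as $\theta\to\infty$. Therefore $\theta_c\sim\log t/\Phi(\infty)$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} H.~Andersson and T.~Britton. Stochastic epidemics in dynamic populations: quasi-stationarity and extinction. \emph{J. Math. Biol.} 41 (2000), 559--580.

\bibitem{BBN} F.~Ball, T.~Britton and P.~Neal. On expected durations of birth--death processes, with applications to branching processes and SIS epidemics. \emph{J. Appl. Probab.} 53 (2016), 203--215.

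\bibitem{Bartlett} M.~S. Bartlett. Measles periodicity and community size. \emph{J. Roy. Statist. Soc. A} 120 (1957), 48--70.

\bibitem{Black} F.~L. Black. Measles endemicity in insular populations: critical community size and its evolutionary implication. \emph{J. Theoret. Biol.} 11 (1966), 207--211.

\bibitem{five} T.~Britton, T.~House, A.~L. Lloyd, D.~Mollison, S.~Riley and P.~Trapman. Five challenges for stochastic epidemic models involving global transmission. \emph{Epidemics} 10 (2015), 54--57.

\bibitem{BP} T.~Britton and \'E.~Pardoux. Stochastic epidemics in a homogeneous community. In \emph{Stochastic Epidemic Models with Inference}, Lecture Notes in Math. 2255, Springer, 2019.

\bibitem{CT} D.~Clancy and E.~Tjia. Approximating time to extinction for endemic infection models. arXiv:1707.02758.

\bibitem{Conlan} A.~J.~K. Conlan, P.~Rohani, A.~L. Lloyd, M.~Keeling and B.~T. Grenfell. Resolving the impact of waiting time distributions on the persistence of measles. \emph{J. R. Soc. Interface} 7 (2010), 623--640.

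\bibitem{FT} Z.~Feng and H.~R. Thieme. Endemic models with arbitrarily distributed periods of infection II: fast disease dynamics and permanent recovery. \emph{SIAM J. Appl. Math.} 61 (2000), 983--1012.

\bibitem{FPP} R.~Forien, G.~Pang and \'E.~Pardoux. Recent advances in epidemic modeling: non-Markov stochastic models and their scaling limits. arXiv:2106.08466.

\bibitem{FPPZ} R.~Forien, G.~Pang, \'E.~Pardoux and A.~B. Zotsa-Ngoufack. Stochastic epidemic models with varying infectivity and waning immunity. arXiv:2210.04667.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, 3rd edition. Springer, 2012.

\bibitem{vHG} O.~A. van Herwaarden and J.~Grasman. Stochastic epidemics: major outbreaks and the duration of the endemic period. \emph{J. Math. Biol.} 33 (1995), 581--601.

\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd edition. North-Holland, 1989.

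\bibitem{IM} K.~It\^o and H.~P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{KM} A.~Kamenev and B.~Meerson. Extinction of an infectious disease: a large fluctuation in a nonequilibrium system. \emph{Phys. Rev. E} 77 (2008), 061107.

\bibitem{KG} M.~J. Keeling and B.~T. Grenfell. Disease extinction and community size: modeling the persistence of measles. \emph{Science} 275 (1997), 65--67.

\bibitem{KG2} M.~J. Keeling and B.~T. Grenfell. Understanding the persistence of measles: reconciling theory, simulation and observation. \emph{Proc. R. Soc. Lond. B} 269 (2002), 335--343.

\bibitem{Kent} J.~T. Kent. Eigenvalue expansions for diffusion hitting times. \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 309--319.

\bibitem{KP} P.~Kratz and \'E.~Pardoux. Large deviations for infectious diseases models. In \emph{S\'eminaire de Probabilit\'es XLIX}, Springer, 2018.

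\bibitem{Kushner} H.~J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.

\bibitem{Lloyd} A.~L. Lloyd. Realistic distributions of infectious periods in epidemic models: changing patterns of persistence and dynamics. \emph{Theoret. Popul. Biol.} 60 (2001), 59--71.

\bibitem{Nasell} I.~N{\aa}sell. On the time to extinction in recurrent epidemics. \emph{J. Roy. Statist. Soc. B} 61 (1999), 309--330.

\bibitem{PP} G.~Pang and \'E.~Pardoux. Functional limit theorems for non-Markovian epidemic models. \emph{Ann. Appl. Probab.} 32 (2022), 1615--1665.

\bibitem{Pardoux} \'E.~Pardoux. Moderate deviations and extinction of an epidemic. \emph{Electron. J. Probab.} 25 (2020), no.~25, 1--27.

\bibitem{PK} M.~Parker and A.~Kamenev. Extinction in the Lotka--Volterra model. \emph{Phys. Rev. E} 80 (2009), 021129.

\bibitem{SS} I.~B. Schwartz and H.~L. Smith. Infinite subharmonic bifurcation in an SEIR epidemic model. \emph{J. Math. Biol.} 18 (1983), 233--253.

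\bibitem{Vatutin} V.~A. Vatutin. A new limit theorem for the critical Bellman--Harris branching process. \emph{Math. USSR Sb.} 37 (1980), 411--423.

\end{thebibliography}

\end{document}
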